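# THE WORST-CASE RATE IN THE UNIQUE ERGODICITY THEOREM FOR HIDDEN MARKOV $\alpha$-CHAINS

Claude

*Autonomous unpublished manuscript*

Kochman and Reeds proved that the $\alpha$-chain, or filter, of an aperiodic hidden Markov model converges in distribution to a unique limit whenever rescaled products of its stepping matrices approach a matrix of rank 1. Chigansky and van Handel showed that this hypothesis cannot be weakened. Neither result says how long the convergence takes.

We determine the worst case, up to constants in the exponents. If there are $s$ hidden states and all transition probabilities are multiples of $1/N$, the mixing time is at most $N^{(1+o(1))s^2}$. It can be as large as $N^{(1/4-o(1))s^2}$, even with binary output and a hidden chain that mixes in bounded time. If instead the positive transition probabilities are arbitrary reals bounded below, then under Kaijser's stronger subrectangularity hypothesis the worst case is doubly exponential in $s$.

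**1. Introduction.** A finite hidden Markov model (HMM) with $s\ge2$ states is given by finitely many nonnegative $s\times s$ *stepping matrices* $M(y)$ whose sum $M$ is stochastic. From state $i$, the hidden chain moves to $j$ and outputs $y$ with probability $M(y)_{ij}$. The conditional law $\alpha_n$ of the hidden state, given the first $n$ outputs, is a Markov chain on the probability simplex $\Delta$, called the *$\alpha$-chain*. Blackwell [3] asked when it is *uniquely ergodic*, that is, when it has just one invariant law.

Call $M$ *aperiodic* if one of its powers is strictly positive. Call a matrix *subrectangular* if its support is a Cartesian product. Let $\overline{\mathcal C}$ be the closure of the set of positive multiples of products of stepping matrices. The answer to Blackwell's question is as follows.

THEOREM A ([5, 6, 9]). *Let $M$ be irreducible. The $\alpha$-chain is uniquely ergodic if and only if $\overline{\mathcal C}$ contains a matrix of rank 1. This holds, in particular, if some nonzero product of stepping matrices is subrectangular. When it holds, the law of $\alpha_n$ converges weakly to the invariant law in Cesàro mean, and without averaging if $M$ is aperiodic.*

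The subrectangular case is due to Kaijser [6]. Sufficiency of the rank 1 condition is the main theorem of Kochman and Reeds [9], and necessity is due to Chigansky and van Handel [5].

We make this theorem quantitative. Let $P$ be the kernel of the $\alpha$-chain, and let $W$ be the Wasserstein distance between laws on $\Delta$ for the $l_1$ norm. Put

$$d_n=\sup_{\alpha,\alpha'\in\Delta}W\bigl(P^n(\alpha,\cdot),P^n(\alpha',\cdot)\bigr),\qquad \beta_n=\sup_{\alpha,\alpha'\in\Delta}\|(\alpha-\alpha')M^n\|_1 .$$

Then $W(\mu P^n,\lambda)\le d_n$ for every initial law $\mu$ and invariant law $\lambda$. The *mixing time* is the least $n$ with $d_n\le1/2$.

Our technical tool, Theorem 1, compares $d_n$ in both directions with $\beta_n$ and a submultiplicative coefficient $\tau_n$. The coefficient drops when two hidden paths with the same output meet, or when two initial conditions give some output different probabilities. We show that one of these always happens to a quantifiable extent, and then construct models in which both are delayed. This gives the main result.

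THEOREM 2. *Let $N\ge2$ be an integer, and consider HMMs whose stepping matrices have all entries multiples of $1/N$. Put*

$$\Theta=16(s+1)^{s+3}N^{s(s-1)} .$$

(a) *Suppose the $\alpha$-chain has a unique invariant law $\lambda$, as it does if $M$ is irreducible and $\overline{\mathcal C}$ contains a matrix of rank 1. Then, for every $\mu$ and $n\ge1$,*

$$W\Bigl(\frac1n\sum_{k=0}^{n-1}\mu P^k,\lambda\Bigr)\le\frac{4\Theta\log(sn)}n .$$

*If also $M^n$ converges, as it does when $M$ is aperiodic, then*

$$W(\mu P^n,\lambda)\le d_n\le4s\exp(-n/\Theta).$$

(b) *For each $0<\varepsilon<1/4$ there is an integer $C$ with the following property. For all $s\ge C$ and $N\ge2$, some such HMM has at most $s$ states, two output symbols, aperiodic $M$ and a nonzero subrectangular product, and satisfies*

$$\beta_C\le\tfrac12,\qquad d_n\ge\bigl(1-N^{-(1/4-\varepsilon)s^2}\bigr)^n\quad\text{for all }n.$$

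Let $t(s,N)$ be the largest mixing time among aperiodic models with at most $s$ states and denominator $N$ that satisfy the rank 1 condition. Theorem 2 shows that, as $s\to\infty$, uniformly in $N\ge2$,

$$\bigl(\tfrac14-o(1)\bigr)s^2\le\log_Nt(s,N)\le(1+o(1))s^2. \tag{1}$$

One might expect a lower bound $\delta$ on the positive entries to serve as well as a common denominator. Under the rank 1 condition it gives no bound at all, as our first example shows. Under Kaijser's condition it gives a bound, but one that must be a full exponential larger.

THEOREM 3. *Consider HMMs with $M$ aperiodic, with a nonzero subrectangular product, and with all positive entries of the stepping matrices at least $\delta$.*

(a) *Each satisfies $d_n\le4s\exp(-n/\Theta')$, where $\Theta'=32s^23^s\delta^{-2\cdot3^s}$.*

(b) *Let $s\ge17$, $0<\delta\le1/s$ and $k=\lfloor(s-5)/12\rfloor$. Some such HMM with at most $s$ states satisfies*

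$$d_n\ge\bigl(1-(s\delta/2)^{2^k}\bigr)^n\quad\text{for all }n.$$

Thus, for $\delta\le s^{-2}$ and large $s$, the worst mixing time in Kaijser's theorem lies between $\delta^{-2^{cs}}$ and $\delta^{-2^{c's}}$, with absolute constants $c,c'>0$.

We turn to related work. Theorem A has qualitative extensions to countable state spaces [5, 7] and to imperfect quantum measurements [1]. Explicit rates of filter stability are known under hypotheses on Dobrushin coefficients [12], and almost sure exponential forgetting is known under a condition of subrectangular type [11]. For perfectly measured quantum trajectories, Benoist, Fraas, Pautrat and Pellegrini [2] proved exponential convergence in $W$ at an unspecified rate. From them we take the plan of combining a submultiplicative quantity with an estimate of the state from recent outputs, and the use of $2\times2$ minors. Testing against a convex function goes back to Kunita [10].

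The work closest to our arithmetic step is that of Chen and Kiefer [4] and Kiefer and Sistla [8] on telling two given HMMs apart. They use linear programming together with the short test words of [13], and [8] obtains an error exponent computable in polynomial time. Lemma 2 adapts their method. The coprime cycles and the binary counter in Section 6 are standard devices of automata theory. We know of no earlier determination of the worst-case order in either Theorem 2 or Theorem 3.

**2. Notation, formulae.** Vectors are rows unless stated otherwise, and $\|\cdot\|$ is the $l_1$ norm. Let $e$ be the column of 1's, $\mathbf 1_i$ the $i$th vertex of $\Delta$, and $h=(1/s,\dots,1/s)$. Minima and positive and negative parts are taken coordinatewise. For a word $w=y_1\cdots y_n$, write $|w|=n$ and $M(w)=M(y_1)\cdots M(y_n)$. The empty word gives the identity.

The Markov operator $T$ of the $\alpha$-chain preserves $C(\Delta)$, and

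$$(T^nf)(\alpha)=\sum_{|w|=n}\alpha M(w)e\;f\Bigl(\frac{\alpha M(w)}{\alpha M(w)e}\Bigr),$$

with terms of weight zero omitted [9]. In particular, $T$ takes the function $\alpha\mapsto\alpha u$ to $\alpha\mapsto\alpha Mu$. We use $W$ in its dual form, so $d_n$ is the supremum of the oscillation of $T^nf$ over 1-Lipschitz $f$. After adding a constant, such an $f$ has $|f|\le1$. Both $d_n$ and $\beta_n$ are nonincreasing.

Throughout, $\delta>0$ is a lower bound for the positive entries of the stepping matrices, and $D=s(s-1)/2$. States $i$ and $j$ *merge* if $M(w)_{ik}M(w)_{jk}>0$ for some $k$ and some word $w$, possibly empty. For a shortest such word, the two paths never repeat an unordered pair of states. Hence $|w|\le D$, and both entries are at least $\delta^D$.

Suppose $M^n$ converges to a matrix with equal rows. The same argument, applied to the single matrix $M$, shows that any two rows of $M^D$ have common mass at least $\delta^D$. Dobrushin's inequality then gives

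$$\beta_{jD}\le2(1-\delta^D)^j. \tag{2}$$

**3. One coefficient governs the $\alpha$-chain.** For $x\in\mathbb R^s$, set

$$\Psi(x)=\sqrt{\|x^+\|\,\|x^-\|}.$$

Since $(xM(w))^\pm\le x^\pm M(w)$, Cauchy–Schwarz gives $\sum_{|w|=n}\Psi(xM(w))\le\Psi(x)$. Let $\tau_n$ be the least constant such that

$$\sum_{|w|=n}\Psi(xM(w))\le\tau_n\Psi(x)\quad\text{for all }x.$$

Then $\tau_n\le1$ and $\tau_{m+n}\le\tau_m\tau_n$, and the left side is nonincreasing in $n$.

THEOREM 1. *Every HMM satisfies*

$$d_{m+n}\le\beta_m+2s\sqrt{\tau_n},\qquad\beta_n\le d_n,\qquad\tau_n^4\le4s^4d_n .$$

*If its $\alpha$-chain is uniquely ergodic, then $\tau_n\to0$.*

PROOF. Sums are over words of length $n$ with $M(w)\ne0$. Put

$$c_w=\frac{hM(w)}{hM(w)e},\qquad r_w(\alpha)=\bigl\|\alpha M(w)-(\alpha M(w)e)c_w\bigr\|,\qquad\rho_n=\max_{\alpha\in\Delta}\sum_wr_w(\alpha).$$

First we show that

$$\rho_n\le s\sqrt{\tau_n}. \tag{3}$$

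Fix $\alpha$. Let $R_w$ be the ratio $(\alpha M(w))_k/(hM(w))_k$, with $k$ drawn from $c_w$. As $\alpha\le sh$, we have $0\le R_w\le s$. Also $r_w(\alpha)=hM(w)e\;E|R_w-ER_w|$, and

$$\Psi\bigl((\alpha-th)M(w)\bigr)\ge hM(w)e\;\min\{E(R_w-t)^+,\,E(R_w-t)^-\}.$$

Splitting the integral at $t=ER_w$ shows that this minimum integrates over $[0,s]$ to $\frac12\operatorname{Var}R_w$. The weights $hM(w)e$ sum to 1, and $\Psi(\alpha-th)\le\sqrt t$. Therefore

$$\Bigl(\sum_wr_w(\alpha)\Bigr)^2\le\sum_whM(w)e\,\operatorname{Var}R_w\le2\tau_n\int_0^s\sqrt t\,dt\le s^2\tau_n,$$

which is (3).

Now let $f$ be 1-Lipschitz with $|f|\le1$. The column $u=\sum_wf(c_w)M(w)e$ has entries in $[-1,1]$, and $|T^nf(\alpha)-\alpha u|\le\rho_n$. Applying $T^m$ gives

$$|T^{m+n}f(\alpha)-\alpha M^mu|\le\rho_n. \tag{4}$$

With (3), this proves the first inequality. The second follows by testing against the functions $\alpha\mapsto\alpha u$ with $|u_i|\le1$.

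For the third, write $[y,z]=\sum_{k<l}|y_kz_l-y_lz_k|$. This is a seminorm in each argument, is at most $\|y\|\|z\|$, and vanishes on proportional vectors. If $y,z\ge0$, $y_k>z_k$ and $z_l>y_l$, then

$$(y_k-z_k)(z_l-y_l)\le y_kz_l-y_lz_k .$$

Hence $\Psi(y-z)^2\le[y,z]$. For $a,b\in\Delta$, comparison with $c_w$ gives

$$[aM(w),bM(w)]\le r_w(a)\,bM(w)e+r_w(b)\,aM(w)e\le s\,hM(w)e\,\bigl(r_w(a)+r_w(b)\bigr).$$

Any $x$ with $\Psi(x)>0$ can be written as $pa-qb$ with $a,b\in\Delta$ and $\Psi(x)=\sqrt{pq}$. Taking square roots and summing by Cauchy–Schwarz, we obtain $\tau_n^2\le2s\rho_n$.

Let $g(\alpha)=\sum_i\alpha_i^2$, and let $c_{iw}$ be the normalized $i$th row of $M(w)$. Then $c_w$ is the average of the $c_{iw}$ with weights proportional to $\mathbf 1_iM(w)e$, so

$$J_n:=\frac1s\sum_iT^ng(\mathbf 1_i)-T^ng(h)=\frac1s\sum_i\sum_w\mathbf 1_iM(w)e\,\|c_{iw}-c_w\|_2^2 .$$

By convexity, the maximum defining $\rho_n$ is attained at a vertex. Cauchy–Schwarz and $\|\cdot\|^2\le s\|\cdot\|_2^2$ therefore give $\rho_n^2\le s^2J_n$. Thus $\tau_n^4\le4s^4J_n$. The identity

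$$g(\alpha)-g(\alpha')=\sum_i(\alpha_i-\alpha_i')(\alpha_i+\alpha_i'-1)$$

shows that $g$ is 1-Lipschitz, so $J_n\le d_n$.

Finally, every weak limit point of the Cesàro means of $P^n(\alpha,\cdot)$ is invariant. Under unique ergodicity, the Cesàro means of $J_n$ therefore tend to 0. Since $\tau_n$ is nonincreasing, $\tau_n\to0$. $\square$

Let $a,b\in\Delta$ have disjoint supports. Call a word $w$ a *$\gamma$-witness* for $(a,b)$ if

$$\|\min(aM(w),bM(w))\|\ge\gamma^2\qquad\text{or}\qquad|(a-b)M(w)e|\ge\gamma .$$

LEMMA 1. *Let $L\ge D$, $0<\gamma\le1/2$ and $\gamma^2\le\delta^D$. Suppose every pair with disjoint supports has a $\gamma$-witness of length at most $L$. Then $\tau_L^2\le1-\gamma^2$. If also $M^n$ converges to a matrix with equal rows, then*

$$d_n\le4s\exp\bigl(-n\gamma^2/(8L)\bigr).$$

PROOF. Write $x=pa-qb$ with $a,b\in\Delta$ disjointly supported. By symmetry assume $p\ge q>0$. Let $\ell$ be the length of a witness. It suffices to show that $\sum_{|v|=\ell}\Psi(xM(v))\le\sqrt{pq(1-\gamma^2)}$.

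For a witness of the first kind, use

$$(xM(v))^+\le p\,aM(v),\qquad(xM(v))^-\le q\bigl(bM(v)-\min(aM(v),bM(v))\bigr).$$

The norms of the right sides sum to $p$ and to at most $q(1-\gamma^2)$, and Cauchy–Schwarz applies.

For a witness of the second kind, the laws $aM(v)e$ and $bM(v)e$ on words of length $\ell$ have total variation distance at least $\gamma$. By Le Cam's inequality, their affinity $\sum_v\sqrt{aM(v)e\cdot bM(v)e}$ is at most $\sqrt{1-\gamma^2}$. The sum in question is at most $\sqrt{pq}$ times this affinity.

For the last assertion, let $j=\lfloor n/(2L)\rfloor$. By Theorem 1 and (2),

$$d_n\le2(1-\delta^D)^j+2s(1-\gamma^2)^{j/4}\le(2s+2)\exp(-j\gamma^2/4).$$

Now use $j\ge n/(2L)-1$ and $(2s+2)\exp(1/16)\le4s$. $\square$

**4. Main result.** Call nonempty sets of states $A,B$ *separated* if no state of $A$ merges with a state of $B$. Separated sets are disjoint. Define

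$$\eta=\min_{a,b}\ \max_{|w|<s}|(a-b)M(w)e|,$$

where the minimum is over $a,b\in\Delta$ with separated supports. If there are no such pairs, put $\eta=1$.

LEMMA 2. *If the $\alpha$-chain is uniquely ergodic, then $\eta>0$. If, in addition, all entries of the stepping matrices are multiples of $1/N$, then*

$$\eta\ge\eta_0:=(s+1)^{-(s+1)/2}N^{-D}.$$

PROOF. The spaces $V_n=\operatorname{span}\{M(w)e:|w|\le n\}$ satisfy $V_{n+1}=V_0+\sum_yM(y)V_n$, so they increase strictly until they become constant. Their union therefore has a basis $M(w_1)e,\dots,M(w_r)e$ with $r\le s$ and $|w_j|\le j-1$. In particular, $\sum_j|w_j|\le D$.

Fix separated sets $A,B$. Minimize $t$ over probability vectors $a$ on $A$ and $b$ on $B$, subject to

$$-t\le(a-b)M(w_j)e\le t,\qquad1\le j\le r.$$

The feasible polyhedron contains no line, so the minimum $t^*$ is attained at a vertex.

If $t^*=0$, then for every $w$ the vectors $aM(w)$ and $bM(w)$ have equal norms and disjoint supports. Hence $\sum_{|w|=n}\Psi((a-b)M(w))=1=\Psi(a-b)$ for all $n$, contrary to Theorem 1. So $t^*>0$. There are finitely many pairs $A,B$, and thus $\eta>0$.

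The vertex solves a nonsingular system of $|A|+|B|+1\le s+1$ tight constraints. The coefficients lie in $[-1,1]$ and the right sides are 0 or 1. Since $t^*>0$, each $w_j$ supplies at most one row. Write $t^*$ as a ratio of determinants by Cramer's rule. By Hadamard's inequality, the denominator is at most $(s+1)^{(s+1)/2}$ in absolute value. The row for $w_j$ becomes integral when multiplied by $N^{|w_j|}$, so the numerator is a nonzero integer multiple of $N^{-D}$. Hence $t^*\ge\eta_0$. $\square$

LEMMA 3. *Suppose $\eta>0$ and $\gamma^2\le\min\{\eta^2/4,\ \eta\delta^D/(2s)\}$. Then every pair $a,b\in\Delta$ with disjoint supports has a $\gamma$-witness of length at most $D$.*

PROOF. Put $\theta=\eta/(2s)$, $A=\{i:a_i\ge\theta\}$ and $B=\{j:b_j\ge\theta\}$. Both sets are nonempty. If a state of $A$ merges with a state of $B$, a shortest merging word gives common mass at least $\theta\delta^D\ge\gamma^2$.

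Otherwise, let $a',b'$ be $a,b$ conditioned on $A,B$. Some word of length at most $s-1\le D$ has $|(a'-b')M(w)e|\ge\eta$. The mass discarded from $a$ and $b$ together is at most $s\theta=\eta/2$, and $M(w)e$ has entries in $[0,1]$. So $|(a-b)M(w)e|\ge\eta/2\ge\gamma$. $\square$

For arbitrary real entries, Lemmas 1–3 give an explicit exponential rate in terms of $s$, $\delta$ and $\eta$. The denominator is needed only to bound $\eta$.

PROOF OF THEOREM 2(a). Take $\delta=1/N$, $L=D$ and $\gamma=\eta_0/2$. By Lemma 2 these satisfy the hypothesis of Lemma 3, so Lemma 1 applies. Moreover,

$$8L/\gamma^2=16s(s-1)(s+1)^{s+1}N^{2D}\le\Theta .$$

If $\pi M=\pi$ with $\pi\in\Delta$, then every $P^n(\pi,\cdot)$ has barycenter $\pi$, and hence so does $\lambda$. So $M$ has only one stationary vector. If $M^n$ converges, its limit therefore has equal rows, and Lemma 1 gives the bound on $d_n$.

For the Cesàro bound, apply (2) to $Q=(I+M)/2$, whose powers converge to $e\pi$. For $x=\alpha-\alpha'$, the vector $z=\sum_{k\ge0}xQ^k$ satisfies $\|z\|\le2D(2N)^D\le\Theta$ and $x=z(I-M)/2$. Consequently

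$$\Bigl\|\sum_{k<r}xM^k\Bigr\|=\tfrac12\|z(I-M^r)\|\le\Theta\quad\text{for all }r.$$

Let $m=\lceil\Theta\log(sn)\rceil$. By (3) and Lemma 1, $\rho_m\le2s\exp(-m/\Theta)\le2/n$. Let $f$ be 1-Lipschitz with $|f|\le1$. By (4), there is a column $u$ with entries in $[-1,1]$ such that $|T^kf(\alpha)-\alpha M^{k-m}u|\le\rho_m$ for all $k\ge m$. The oscillation of $\sum_{k<n}T^kf$ is thus at most

$$2m+2n\rho_m+\Theta\le4\Theta\log(sn).$$

Divide by $n$ and integrate against $\mu$ and $\lambda$. $\square$

Part (b) is proved by the second example of Section 6.

**5. Kaijser's hypothesis.** Subrectangularity supplies witnesses without any arithmetic, but they may be exponentially long.

PROOF OF THEOREM 3(a). Let $M(v)\ne0$ have support $R\times C$. Given $a,b\in\Delta$ with disjoint supports, choose $i$ with $a_i\ge1/s$. By irreducibility, $\mathbf 1_iM(u)$ charges $R$ for some word $u$. Then $w=uv$ satisfies

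$$\operatorname{supp}\mathbf 1_iM(w)=\operatorname{supp}(\mathbf 1_i+b)M(w)\ne\emptyset, \tag{5}$$

since both sets equal $C$.

For an arbitrary word, the two supports in (5) form a nested pair of sets. There are $3^s$ such pairs, and the pair for $wy$ is determined by $y$ and the pair for $w$. So a shortest word $w$ satisfying (5) has length less than $L=3^s$.

Put $\gamma=\delta^L/(2s)$. The set in (5) contains the support of $bM(w)$, and every entry of $aM(w)$ on that set is at least $2\gamma$. If $bM(w)e\ge\gamma$, the two vectors have common mass at least $\gamma\ge\gamma^2$. Otherwise $(a-b)M(w)e\ge\gamma$. In both cases $w$ is a $\gamma$-witness, and Lemma 1 applies with $8L/\gamma^2=\Theta'$. $\square$

**6. Three examples and a question.**

*First example: two states.* For $0<\zeta\le1/8$, take

$$M(0)=\begin{pmatrix}\frac14&0\\0&\frac14+\zeta\end{pmatrix},\quad M(1)=\begin{pmatrix}\frac14&0\\0&\frac14-\zeta\end{pmatrix},\quad M(2)=\begin{pmatrix}0&\frac12\\\frac12&0\end{pmatrix}.$$

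Here $M$ is aperiodic, and rescaled powers of $M(0)$ have a rank 1 limit. Let $f(\alpha)=|\alpha_1-\alpha_2|$. Then $T^nf(\mathbf 1_1)=1$, while $T^nf(h)$ is the total variation distance between the laws of the first $n$ outputs from the two states. These laws have affinity at least $(1-4\zeta^2)^n$, so $d_n\ge1-\zeta\sqrt{8n}$. The mixing time is therefore at least $1/(32\zeta^2)$.

All positive entries are at least $1/8$, so the rank 1 condition gives no bound in terms of $s$ and $\delta$ alone. Taking $\zeta=1/N$, with $N$ a multiple of 8, also shows that the exponent $s(s-1)$ in Theorem 2(a) is exact for $s=2$.

*Second example: proof of Theorem 2(b).* The idea is to hide a sign whose changes can be read from the output, except during excursions of quadratic length.

Fix $k\ge3$ with $1/(4k)<\varepsilon$. List the two-element subsets of $\{1,\dots,k\}$ as $E_1,\dots,E_J$, where $J=k(k-1)/2$, and choose bijections $\phi_j:E_j\to E_{j+1}$ for $j<J$. For a large integer $q$, put

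$$p_u=(q+u)k!+1\quad(1\le u\le k),\qquad p=p_1.$$

The $p_u$ are pairwise coprime. Indeed, a prime dividing $p_u$ and $p_v$ divides $(u-v)k!$, so it is at most $k$ and cannot divide $p_u$.

Form a labeled graph $G$ with a root $o$ and vertices $(u,t)$, $0\le t<p_u$. The vertices with a given $u$ make up *cycle $u$*. Write $u^*=(u,p_u-1)$. The edges are these:

| Label | Edges |
|---|---|
| $\mathsf a$ | $o\to o$, and $(u,t)\to(u,\,t+1\bmod p_u)$ |
| $\mathsf r_u$ | $(u,t)\to o$ for all $t$ |
| $\mathsf g$ | $o\to(u,0)$ for $u\in E_1$ |
| $\mathsf b_j$, $j<J$ | $u^*\to(\phi_ju,0)$ for $u\in E_j$ |
| $\bar{\mathsf b}_j$, $j<J$ | $(\phi_ju)^*\to(u,0)$ for $u\in E_j$ |
| $\mathsf c$ | $u^*\to(u,0)$ for $u\in E_J$ |
| $\mathsf h$ | $u^*\to o$ for $u\in E_1$ |
| $\mathsf z$ | $o\to o$ |

Declare the $\mathsf z$-edge and exactly one of the two $\mathsf c$-edges *odd*. The *parity* of a path is its number of odd edges modulo 2. Call the vertices $(u,t)\ne u^*$, and the $\mathsf a$-edges leaving them, *inner*.

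Consider two paths from $o$ with the same labels. They can part only at a letter $\mathsf g$, after which they occupy the two cycles of $E_1$. They then remain in different cycles until they return together to $o$ by the letter $\mathsf h$. Meanwhile, the occupied pair can change only from $E_j$ to $E_{j\pm1}$. Any further path from $o$ with these labels follows one of the two during this excursion.

If the two excursions have different parities, they must read $\mathsf c$. So the occupied pair travels from $E_1$ to $E_J$ and back, and the letters other than $\mathsf a$ cut the excursion into at least $2J$ sojourns. A sojourn in cycles $u,v$ begins at $(u,0),(v,0)$ and ends at $u^*,v^*$. Its length is thus congruent to $-1$ modulo $p_up_v$, and each path uses at least $(p-1)^2$ inner edges during it. Hence each of the two excursions uses at least

$$\Lambda=k(k-1)(p-1)^2$$

inner edges. Such a pair of excursions exists: go straight from $E_1$ to $E_J$, read $\mathsf c$ once, and return, with sojourns of length $p_up_v-1$.

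Next we turn $G$ into a binary HMM. Number the labels $0,\dots,H$, with $\mathsf a$ first and $\mathsf g$ last, and encode label $\ell$ as $1^\ell0$. Note that $H$ depends only on $k$.

At an inner vertex of cycle $u$, output 0 and advance with probability $1/N$. Otherwise output 1 and enter a deterministic chain of auxiliary states, which completes the codeword of $\mathsf r_u$ and ends at $o$. There is one such chain for each $u$.

At each of the other $k+1$ vertices, attach the tree of prefixes of the codewords leaving it, with each final 0 leading to the target of the corresponding edge. At the root, the node $1^H$ has two edges labeled 0, one for each $\mathsf g$-edge. Every node of these trees has one or two outgoing edges. When there are two, give them probabilities $\lfloor N/2\rfloor/N$ and $\lceil N/2\rceil/N$.

This adds at most $(2k+1)H$ states. Finally, replace each state $v$ by two states $(v,+)$ and $(v,-)$, and reverse the sign whenever the codeword of an odd edge is completed. All entries are multiples of $1/N$, and there are $2kp+O_k(1)$ states. Choose $q$ maximal subject to having at most $s$ states. Then, for $s$ large in terms of $\varepsilon$ alone,

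$$\Lambda=(1-1/k)s^2/4-O_k(s)\ge(1/4-\varepsilon)s^2 .$$

Every state communicates with the two copies of $o$, and these have loops, so $M$ is aperiodic. From any state, $(o,+)$ can be reached in exactly $3(H+1)$ steps, each of probability at least $1/3$: finish the current codeword, use some $\mathsf r_u$ and $\mathsf z$ as needed, and then wait at $o$. Therefore $\beta_C\le1/2$ for some $C$ depending only on $k$.

Let $w$ encode a pair of excursions of different parities, and consider a path labeled $0w$. After the initial 0 it is at a vertex of $G$. That vertex must be $o$, because the codeword of $\mathsf g$ follows. From there the path can end at either copy of $o$, and nowhere else. So $M(0w)$ is nonzero and subrectangular.

It remains to bound $d_n$. The function

$$f(\alpha)=\sum_v|\alpha_{(v,+)}-\alpha_{(v,-)}|$$

is 1-Lipschitz, and $T^nf(h)=0$ by symmetry of the signs. Start instead from $(o,+)$. Then $f(\alpha_n)=1$ unless two paths carrying the observed output end at $(v,+)$ and $(v,-)$ for some $v$. Different cycles have disjoint auxiliary states, so this requires a completed pair of excursions of different parities. The true hidden path must then have made an excursion with at least $\Lambda$ inner edges.

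At each visit to an inner vertex, an excursion takes the inner edge with probability $1/N$ and otherwise returns to $o$. So it uses $\Lambda$ inner edges with probability at most $N^{-\Lambda}$. With signs ignored, successive excursions are independent, and at most $n$ begin in the first $n$ steps. Hence

$$d_n\ge T^nf(\mathbf 1_{(o,+)})-T^nf(h)\ge(1-N^{-\Lambda})^n.\qquad\square$$

*Third example: proof of Theorem 3(b).* We build two mechanisms whose output laws are doubly exponentially close, although one can produce a word that the other cannot.

Put $K=k+1$ and $\nu=2K\delta$. Since $4K\le s$, we have $\nu\le s\delta/2\le1/2$. Put $\nu_j=\nu^{2^j}$ for $0\le j\le k$.

A *block* is a word in the letters $1,\dots,K$ that ends at its first $K$. For a block $w$, let $n_j(w)$ be the number of its letters exceeding $j$, and set $\xi_j(w)=\nu_j^{\,n_j(w)}$. Thus $\xi_0(w)=\nu^{|w|}$ and $\xi_k(w)=\nu^{2^k}$.

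For $1\le j\le k$, call $w$ *$j$-regular* if its letters that are at least $j$ alternate between being equal to $j$ and exceeding $j$, beginning with $j$. A deterministic automaton with three states checks this while reading $w$. A $j$-regular block has $n_{j-1}(w)=2n_j(w)$, and so

$$\xi_{j-1}(w)=\xi_j(w). \tag{6}$$

Define $Z_1=1$ and $Z_j=Z_{j-1}\,j\,Z_{j-1}$. By induction on $k$, the block $w_0=Z_kK$ is $j$-regular for every $j$.

The HMM has two disjoint *halves*, with roots $o_1$ and $o_2$. At a root it outputs one of three special symbols, each with probability $1/3$. On "stay" it remains where it is. On "swap" it moves to the other root. On "start" it secretly chooses $j$ uniformly from $\{0,\dots,k\}$, outputs independent uniform letters until a block $w$ is complete, and returns to the same root. The last letter is output together with a mark, 0 or 1, determined as follows.

- Suppose $j\ge1$. Let $m=j$ in half 1 and $m=j-1$ in half 2. A hidden sign starts at $+$. At each letter exceeding $m$, including the last, it is reversed with probability $(1-\nu_m)/2$. Given $w$, it thus ends at $+$ with probability $(1+\xi_m(w))/2$. The mark is 1 exactly when the sign ends at $+$ and $w$ is not $j$-regular.
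- Suppose $j=0$. In half 2 the mark is 0. In half 1 a hidden token survives each letter before the last with probability $\nu$, and survives the last with probability $\nu/2$. The mark is 1 exactly when it survives throughout.

This takes at most $2+12k+3\le s$ states. After we delete those not reachable from the roots, $M$ is aperiodic. Every positive entry of a stepping matrix is at least $\nu/(2K)=\delta$.

Let $I(w)$ be the set of $j\in\{1,\dots,k\}$ for which $w$ is not $j$-regular. Given $w$, the probabilities of mark 1 in the two halves are

$$q_1(w)=\frac1{2K}\Bigl(\xi_0(w)+\sum_{j\in I(w)}(1+\xi_j(w))\Bigr),\qquad q_2(w)=\frac1{2K}\sum_{j\in I(w)}(1+\xi_{j-1}(w)).$$

By (6), the indices outside $I(w)$ may be added to the difference, which then telescopes:

$$q_1(w)-q_2(w)=\frac1{2K}\Bigl(\xi_0(w)+\sum_{j=1}^k\bigl(\xi_j(w)-\xi_{j-1}(w)\bigr)\Bigr)=\frac{\nu^{2^k}}{2K}=:\kappa .$$

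In particular, $q_2(w_0)=0<q_1(w_0)$. So the output "start", followed by $w_0$ with mark 1, has a matrix whose only nonzero entry is in position $(o_1,o_1)$. This matrix is subrectangular.

Couple the outputs from $o_1$ and $o_2$ so that they have the same special symbols and the same blocks, and so that each pair of marks differs with conditional probability $\kappa$. The first $n$ outputs then agree with probability at least $(1-\kappa)^n$.

Let $f(\alpha)$ be the absolute difference of the masses that $\alpha$ gives to the two halves. This function is 1-Lipschitz. The hidden chain changes halves exactly when it outputs "swap", so $T^nf(\mathbf 1_{o_1})=1$. For the same reason, $T^nf\bigl((\mathbf 1_{o_1}+\mathbf 1_{o_2})/2\bigr)$ is the total variation distance between the two output laws, which is at most $1-(1-\kappa)^n$. Hence

$$d_n\ge(1-\kappa)^n\ge\bigl(1-(s\delta/2)^{2^k}\bigr)^n.\qquad\square$$

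Our bounds settle the order of growth in both theorems, but we have not determined the constants in the exponents. In particular, (1) leaves a factor of 4. Does $s^{-2}\log_Nt(s,N)$ converge as $s\to\infty$, and if so, is the limit $1/4$?
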